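# Sequence-Length Requirement of Kinship-Based Pedigree Reconstruction: A Sharp Threshold for Two Alleles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the pedigree of a large, randomly mating population can be reconstructed from the kinship matrix of its $n$ living members, computed from $O(\log n)$ markers over any finite alphabet, whenever $\alpha(1-\mu)^2>4$. Here $\alpha$ is the mean number of children per couple and $\mu$ is the mutation probability. The number of generations is unrestricted, and the markers may be linked, diploid and unphased. The algorithm averages pairwise kinships so as to estimate ancestral genomes implicitly.

The constant 4 is best possible. For unlinked markers with two equally frequent alleles, every method needs polynomially many markers when $\alpha(1-\mu)^2<4$. This answers a question of Kim, Mossel, Ramnarayan and Turner, whose guarantee requires an alphabet so large that no two founders share a letter.

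## 1 Introduction

A *pedigree* records who descends from whom in a sexually reproducing population. Every individual has two parents, so a pedigree is not a tree. Relationships are usually inferred from markers with two alleles, and the data are often reduced to a *kinship matrix*, which holds the empirical correlation of each pair of genomes.

How far into the past can such data see? The kinship of two individuals decays exponentially with the number of generations to their common ancestors. With two alleles, unrelated individuals also agree at many markers by chance. A single entry of the matrix therefore needs a number of markers exponential in the depth of the relationship. We show that the matrix as a whole does much better, and we locate the growth rate at which this stops being true.

**Context.** Steel and Hein [SH06] and Thatte and Steel [TS08] began the mathematical study of pedigree reconstruction. The strongest guarantee we know of is due to Kim, Mossel, Ramnarayan and Turner [KMRT20]. In their model, $N$ founders mate at random, couples have $\mathrm{Poisson}(\alpha)$ children, and blocks of the genome are inherited independently. Their algorithm recovers 90% of each generation from $O(\log N)$ blocks. It assumes that:

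- $\alpha$ is a sufficiently large constant;
- the number of generations is a small multiple of $\log N$;
- there is no mutation;
- the alphabet is so large that founders carry distinct letters.

The last assumption is central, because the algorithm treats a shared letter as proof of common descent. Question 1 of [KMRT20] asks, among other things, what can be done when the alphabet is finite and when blocks are not inherited independently. Mossel and Vulakh [MV22] improved the running time and added a belief propagation heuristic in the same model.

**Beyond single entries of the kinship matrix.** For phylogenies, Roch [Roc09] observed that a weighted average of many pairwise correlations equals the correlation of two linear estimates of ancestral sequences. These estimates have bounded variance on the solvable side of the Kesten–Stigum threshold [KS66b, EKPS00, MP03]. He gained reliability by descending a few levels and taking a majority of several estimates.

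We carry both ideas to pedigrees, where three new obstacles appear. Descendants of an ancestor also carry the genes of its in-laws. Many couples have too few children to be estimated well. And in a deep pedigree everyone is related to everyone else, so that averaging amplifies the common background faster than the signal.

**Further related work.** Alternating between ancestral inference and structure inference goes back to [Mos04]. Families are found as cliques in [HWH+13, KMRT20], and [KMRT20] uses several lines of descent to guard against inbreeding. Identifiability of pedigrees is studied in [Tha10].

### 1.1 Definitions

**Pedigrees.** We describe the model backwards in time.

**Definition 1 (Random Pedigree).** Fix $\alpha>2$. The *generations* are sets $V_0,\dots,V_T$ of sizes $N_0,\dots,N_T$. The set $V_0$ consists of the $n=N_0$ extant individuals. For $t\ge1$, $V_t$ consists of couples, and the $N=N_T$ couples of $V_T$ are the founders. The number $n_t$ of individuals in generation $t$ satisfies
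$$|n_t/N_{t+1}-\alpha|\le N_{t+1}^{-1/3}.$$
Each individual $z$ of generation $t<T$ chooses its parent couple $\mathrm{par}(z)$ uniformly and independently in $V_{t+1}$. The *pedigree* is the multigraph with one edge for each such $z$, joining the vertex containing $z$ to $\mathrm{par}(z)$.

In the forward model of [KMRT20], the generation sizes satisfy this condition with high probability by the Chernoff bound. Given the sizes, the randomly labeled pedigree has the law above. Our results therefore apply to that model.

The *pedigree below $t$* consists of the edges within $V_0\cup\dots\cup V_t$. For $v,v'$ in one generation, $g(v,v')$ is the number of generations up to their most recent common ancestor, or $\infty$ if they have none. A couple is *branching* if at least two of its children are extant or have extant descendants.

All limits are taken as $N\to\infty$, uniformly in $T$ and in the generation. The sizes grow geometrically, so $\sum_tN_t^{-c}\to0$ for every $c>0$.

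**Model of inheritance.**

**Definition 2 (Inheritance).** At each of $B$ blocks, an individual carries one letter (*haploid* model) or two letters (*diploid* model) from a finite alphabet.

- Founder letters are i.i.d. with a law $\varpi$ that is not a point mass.
- A haploid child copies the letter of one of its two parents. A diploid child receives from each parent a copy of one of that parent's two letters.
- Along the genome, each of these binary choices follows an independent, stationary, symmetric Markov chain that switches with probability $\chi\in(0,1/2]$.
- Each copied letter is independently replaced, with probability $\mu\in[0,1)$, by a fresh sample from $\varpi$.

Only the letters of $V_0$ are observed, and diploid pairs are unordered. We write $\theta=(1-\mu)/2$.

The blocks are *unlinked* if $\chi=1/2$. The model of [KMRT20] is haploid and unlinked, with $\mu=0$. Algorithms are given $T$ and the model parameters.

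**Pedigree reconstruction.** Ancestors have no labels, so an algorithm must point to them through their descendants.

**Definition 3 (Names).** A name of generation $0$ is an extant individual, and denotes itself. A name of generation $t\ge1$ is a nonempty set of names from one lower generation, stored as pointers. It *denotes* $u\in V_t$ if its elements denote descendants of $u$, and $u$ is the only couple in $V_t$ with this property.

**Definition 4 (Reconstruction).** An output consists of a list of names for each generation, with arcs between names of consecutive generations. It is an *$\varepsilon$-reconstruction* if, after deleting at most $\varepsilon N_t$ names from each generation $t\ge1$:

1. the remaining names denote distinct vertices;
2. these vertices include $V_0$ and all but $\varepsilon N_t$ of the branching couples of each $V_t$;
3. the arcs among them are exactly the parent–child relations.

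**Kinship methods.** Fix a real function $\nu$ on the alphabet with mean $0$ and variance $1$ under $\varpi$. Let $G_z^b$ be the average of $\nu$ over the letters of $z$ at block $b$.

**Definition 5 (Kinship Matrix).** The *kinship matrix* is $\widehat K(x,y)=\frac1B\sum_bG_x^bG_y^b$, for $x,y\in V_0$. An algorithm is *kinship-based* if it reads the data only through $\widehat K$.

### 1.2 Results

**Theorem 1 (Main Result).** Let $\alpha(1-\mu)^2>4$ and $\varepsilon>0$. For every $\varpi$ and $\chi$, in both the haploid and the diploid model, there are a constant $C$ and a polynomial-time kinship-based algorithm with the following property. If $B\ge C\log n$, the algorithm outputs an $\varepsilon$-reconstruction with high probability, whatever the depth $T$.

Let $\zeta$ be the survival probability of a $\mathrm{Poisson}(\alpha)$ branching process, and let $\beta=\mathbb P[\mathrm{Poisson}(\alpha\zeta)\ge2]$. By Lemma 1 below, at least a fraction $\beta-o(1)$ of each generation is branching. For $\alpha>4$ we have $\beta>0.902$. So for small $\varepsilon$, Theorem 1 reaches the 90% of [KMRT20] without the four assumptions listed above. The price is that our output may contain a vanishing fraction of wrong names, while theirs contains no wrong vertex.

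**Theorem 2 (Lower Bound).** Let $\alpha>2$ and $\alpha(1-\mu)^2<4$. Take two equally likely letters and unlinked blocks, in either model. There are $a,\gamma>0$ such that the following holds for $T=\lfloor a\log N\rfloor$ and $B\le n^\gamma$. If an algorithm, with access to all the data, lists at most $2N$ names of generation $T$, then in expectation they denote $o(N)$ couples. In particular, for $\varepsilon<\beta$, it outputs an $\varepsilon$-reconstruction with probability $o(1)$.

For such markers, then, the requirement jumps from logarithmic to polynomial at $\alpha(1-\mu)^2=4$, and the kinship matrix reaches the same threshold as the full data. We do not claim that the threshold is sharp for larger alphabets, unequal frequencies or linked blocks. We do not treat the critical case. The constants and the degree of the running time are large.

### 1.3 Proof Overview

**Kinship averaging.** Suppose that many extant descendants of two couples are known. Average the genomes in each group, and rescale to undo the decay of the signal. The correlation of the two averages is a weighted sum of entries of $\widehat K$. In each generation, rescaling multiplies the noise variance by $\theta^{-2}$, and averaging over children divides it by about $\alpha$. This gives the condition $\alpha\theta^2>1$.

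**Anchors.** We first build a scaffold of couples with many children, called anchors, placed every $L$ generations. They form only a small fraction of the population, but for large $L$ this hardly affects the growth rate of their descendants. The other couples are filled in afterwards.

**Inbreeding.** Nearby in-laws and cycles can spoil only a few children of an anchor, so a median over its children removes them. Distant relationships are everywhere. We cancel them by centering the averages, and control what is left with a second-moment recursion.

### 1.4 Organization

Section 2 develops the estimators and Section 3 gives the algorithm. Theorem 2 is proved in Appendix A. The remaining proofs are collected in Appendix B.

## 2 Ancestral Reconstruction and Kinship Averaging

### 2.1 Local Structure

Fix an integer $H$. A vertex is *regular* if its ball of radius $10H$ is a tree. Property (i) below is the tangle-freeness familiar from sparse random graphs [BLM18].

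**Lemma 1 (Sparsity).** There is $c_0=c_0(\alpha)\in(0,1/2]$ such that, with $R_t=\lfloor c_0\log N_t\rfloor$, the following hold with high probability for all $t$.

- (i) The ball of radius $10R_t$ around any vertex of $V_t$ contains at most one cycle.
- (ii) At most $N_t^{3/2}$ ordered pairs in $V_t$ are within distance $10R_t$.
- (iii) Every couple in $V_t$ has at most $\log N_t$ children.
- (iv) At most $N_t^{1/2}$ vertices of $V_t$ are not regular.
- (v) If $t\ge1$, at least $(\beta-o(1))N_t$ couples of $V_t$ are branching.

Call $d_1,\dots,d_k\in V_t$ a *$j$-star* if $g(d_i,d_{i'})=j$ for all $i\ne i'$.

**Lemma 2 (Stars).** Assume (i), and let $d_1,\dots,d_k\in V_t$ be a $j$-star with $1\le j\le H$.

- (a) Let $u\in V_{t+j}$ be an ancestor of all the $d_i$. Suppose that $k\ge3$, or that $k=2$ and $u$ is regular. Then $u$ is their only common ancestor in $V_{t+j}$. Moreover, $d\in V_t$ descends from $u$ if and only if $g(d,d_i)\le j$ for all $i$.
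- (b) If $k\ge4$, such a $u$ exists.

### 2.2 Kinship Estimator

Consider one block. For a couple $v=\{z,z'\}$ put $X_v=(G_z+G_{z'})/2$. For $x\in V_0$ put $X_x=G_x/2$. Then
$$X_v=\theta\sum_{w}X_w+\xi_v,\tag{1}$$
where $w$ runs over the upper ends of the edges going up from $v$. Given the pedigree and the older generations, the *innovations* $\xi_v$ of one generation are independent, centered and bounded by a constant. This is the classical decomposition into Mendelian sampling terms [Hen76].

For $w$ lying $h\ge0$ generations above $v$, let $p(v,w)$ be $\theta^h$ times the number of upward paths from $v$ to $w$. Then $X_v=\sum_wp(v,w)\xi_w$, and $p(v,\cdot)$ has sum at most $1$ on each generation.

The *kinship* $\kappa(v,v')$ is the expectation of $X_vX_{v'}$ given the pedigree. Let $\sigma^2=1/2$ in the haploid model and $\sigma^2=1/4$ in the diploid model.

**Lemma 3 (Kinship and Depth).** Assume (i). For $v\in V_t$,
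$$\max_{w\in V_{t+h}}p(v,w)\le2\cdot2^{-\min(h,R_{t+h})},\qquad \sum_{h\ge k}\max_{w\in V_{t+h}}p(v,w)\le4\cdot2^{-k}+o(1).\tag{2}$$
In particular, $\sum_wp(v,w)^2\le5$. For distinct $v,v'\in V_t$, with $g=g(v,v')$,
$$\sigma^2\theta^{2g}\le\kappa(v,v')\le\tfrac72\sigma^2\theta^{2g}+o(1).\tag{3}$$

Since $\theta^2\le1/4$, an estimate of $\kappa$ with error at most $\delta=\sigma^2\theta^{2H}/20$ decides whether $g\le j$, for every $j\le H$. It suffices to compare the estimate with $\frac{15}{16}\sigma^2\theta^{2j}$.

A *form* is a linear combination $f=\sum_vf(v)\xi_v$. We write
$$|f|_t^2=\sum_{v\in V_0\cup\dots\cup V_t}f(v)^2,\qquad \langle f,f'\rangle_B=\frac1B\sum_bf^bf'^b,$$
where $f^b$ is the value of $f$ at block $b$.

**Lemma 4 (Concentration).**

- (a) [Bounded Forms] Fix the pedigree, and let $|f|_T,|f'|_T\le C_0$. For every $\delta'>0$ there is $c>0$, depending only on $C_0,\delta',\chi,\nu$, such that $|\langle f,f'\rangle_B-\mathbb E[ff']|\le\delta'$ with probability at least $1-2e^{-cB}$.
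- (b) [Small Forms] Let $f=\sum_{s<t}\sum_{v\in V_s}f(v)\xi_v+\sum_{v\in V_t}f(v)X_v$, with coefficients determined by the pedigree below $t$ and with $\sum_{v\in V_t}f(v)=0$. We allow $t=T+1$, with $V_{T+1}=\emptyset$. Then for every integer $m\geq 1$,
$$\mathbb E\big[\langle f,f\rangle_B^m\,\big|\,\text{pedigree below }t\big]\le C_m|f|_t^{2m}.$$

### 2.3 Ancestral Sequence Reconstruction

From now on, except in Appendix A, assume $\alpha\theta^2>1$. In particular $\alpha>4$, so $2(1+\alpha)^2<\alpha^3$. It follows that
$$\Gamma=\max\{2,\ \theta^2(2+2\alpha)\sqrt{2/\alpha}\}<2\alpha\theta^2.$$
We choose constants in the following order.

1. Choose $\alpha_0<\alpha$ and $\lambda<1$ with $\alpha\Gamma/(2\theta^2\alpha_0^2)<\lambda$. This implies $\theta^2\alpha_0>1$.
2. Choose $0<c_1\le c_0/4$ with $2c_1\log(1/\theta)\le c_0/8$.
3. Put $\eta=\min\{c_0/6,\ (c_1/4)\log(1/\lambda)\}$, $r_0=\lceil1/\eta\rceil$ and $r=4r_0+9$.
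4. Put $\rho=\frac12\mathbb P[\mathrm{Poisson}(\alpha\zeta/2)\ge r]$.
5. Take $L$ large, then $\ell$ large, and put $H=\ell+L$.

**Definition 6 (Anchors).** Let $\mathcal A_0=V_0$. For $t$ a multiple of $L$ and $u\in V_{t+L}$, let $D(u)$ be the set of descendants of $u$ in $\mathcal A_t$. We put $u$ in $\mathcal A_{t+L}$ if $|D(u)|\ge\alpha_0^L$ and $D(u)$ contains an $L$-star of size $r$. Members of the sets $\mathcal A_t$ are *anchors*. We fix any one such star, and call its members the *witnesses* of $u$.

The set $\mathcal A_t$ is determined by the pedigree below $t$. For $s\ge1$, let $b(s)$ be the largest multiple of $L$ not exceeding $\max(s-\ell,0)$. A couple in $V_s$ is *visible* if it reaches $\mathcal A_{b(s)}$ through at least two of its children.

**Lemma 5 (Density of Anchors).** With high probability, $|\mathcal A_t|\ge\rho N_t$ for every multiple $t\le T$ of $L$. Moreover, for each $s\ge1$, at most $\varepsilon N_s/2$ couples of $V_s$ are branching but not visible.

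For a family $f$ of forms indexed by $\mathcal A_t$, let $\tilde f$ be the family obtained by subtracting its mean over $\mathcal A_t$. Define
$$(\mathcal Mf)_u=\frac{\theta^{-L}}{|D(u)|}\sum_{d\in D(u)}f_d\quad(u\in\mathcal A_{t+L}),\qquad \mathcal Tf=\widetilde{\mathcal Mf}.$$
Adding the same form to every $f_d$ does not change $\mathcal Tf$. With $X^{(t)}=(X_d)_{d\in\mathcal A_t}$, our ancestral estimates are
$$S^{(0)}=\tilde X^{(0)},\qquad S^{(t+L)}=\mathcal TS^{(t)}.$$

We split these estimates into a local part and a remainder. Let $J=J_t$ be the largest multiple of $L$ not exceeding $\min(t,c_1\log N_t)$, and put
$$U=\mathcal M^{J/L}X^{(t-J)},\qquad Z=S^{(t)}-\tilde U.$$
An anchor $d\in\mathcal A_t$ is *heavy* if $|Z_d|_t^2>N_t^{-\eta}$.

**Proposition 1 (Deep Remainder).** With high probability, every anchor outside $V_0$ has fewer than $r_0$ heavy witnesses.

### 2.4 Kinship Averaging

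Each estimate has the form $S_d=\sum_{x\in V_0}s_d(x)X_x$, with weights determined by the sets $D(\cdot)$. Hence
$$\langle S_d,S_{d'}\rangle_B=\frac14\sum_{x,y\in V_0}s_d(x)s_{d'}(y)\widehat K(x,y),$$
which can be computed from the kinship matrix. This is the averaging identity of [Roc09].

For distinct $x,y\in V_0$, let $\hat\kappa(x,y)=\widehat K(x,y)/4$. For distinct $u,u'\in\mathcal A_{t+L}$ with witnesses $(d_i)$ and $(d_i')$, let
$$\hat\kappa(u,u')=\operatorname*{median}_{1\le i\le r}\ \theta^{-2L}\langle S_{d_i},S_{d_i'}\rangle_B.\tag{4}$$

**Proposition 2 (Deep Kinship Computation).** There is $C$ such that, under the condition

- [Sequence Length] $B\ge C\log n$,

with high probability $|\hat\kappa(u,u')-\kappa(u,u')|\le\delta$ for all distinct anchors $u,u'$ of the same generation, and for every choice of witnesses.

## 3 Reconstructing the Pedigree

### 3.1 Finding Ancestors

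Proposition 2 and Lemma 3 tell us, for any two anchors of one generation and any $j\le H$, whether they have a common ancestor within $j$ generations. Lemma 2 turns this information into ancestors. Stars of size $r$ give the next anchors without error. Stars of size two give the other couples, with errors only near short cycles. These errors do not propagate, because only anchors are used for averaging.

### 3.2 Assembling the Algorithm

Below, $g$ stands for the value read off from $\hat\kappa$.

> **Algorithm**
>
> *Input:* the kinship matrix $\widehat K$. *Output:* names and arcs.
>
> For $t=0,L,2L,\dots$ up to $T$:
>
> 1. **Deep Kinship.** Compute $\hat\kappa$, and from it $g$, on pairs of anchors of generation $t$.
> 2. **Star Picking.** If $t+L\le T$, then for each $L$-star $d_1,\dots,d_r$ of these anchors, form the set of anchors $d$ with $g(d,d_i)\le L$ for all $i$. The distinct sets of size at least $\alpha_0^L$ are the names of the anchors of generation $t+L$. Keep one star for each as its witnesses. Abort if there are more than $n$ such sets.
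> 3. **Averaging.** Compute the weights of $S^{(t+L)}$.
>
> List $V_0$ as generation $0$. Then, for $s=1,\dots,T$:
>
> 4. **Filling In.** Let $j=s-b(s)$. For each pair $d_1,d_2$ of anchors of generation $b(s)$ with $g(d_1,d_2)=j$, form the set of anchors $d$ with $g(d,d_1)\le j$ and $g(d,d_2)\le j$. List the distinct sets as the names of generation $s$.
> 5. **Arcs.** Let $P$ and $P'$ be listed names of generations $s-1$ and $s$, and let $b=b(s-1)$. (For $s=1$, take $b=0$ and regard $P$ as a singleton.) Put $P''=P'$ if $b(s)=b$, and $P''=\bigcup_{u\in P'}D(u)$ otherwise. Draw an arc if $g(d,d')\le s-b$ for all $d\in P$ and $d'\in P''$.

## A Below the Threshold

In this appendix the letters are $\pm1$ and $\alpha\theta^2<1$. We show that the descendants of an individual forget its letters, even if everything brought in by spouses is revealed. Contraction of a divergence that is additive over children is the method of [FK09]; see also [GP23]. Their symmetrized relative entropy is infinite here when $\mu=0$, so we use Hellinger integrals of small order.

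### A.1 Loss of Information

Consider one block and an individual of generation $t$ whose descendants form a $\mathrm{Poisson}(\alpha)$ branching tree, with all spouses carrying independent uniform letters.

Each individual in the tree has a *tracked* letter $x$ and, unless it is haploid and extant, a *partner* letter $y$.

- In the haploid model, $x$ is its own letter and $y$ is its spouse's.
- In the diploid model, $x$ comes from its parent in the tree and $y$ is its other letter. At the root, either letter may be tracked, and $y$ is uniform.

In both models, a child's tracked letter has mean $\theta(x+y)$. The *observation* consists of the tree, the spouses' letters, all partner letters, and the tracked letters of generation $0$. Let $P_t^\pm$ be its law when the root has tracked letter $\pm1$.

**Lemma 6 (Contraction).** For $s\in(0,1)$,
$$\|P_t^+-P_t^-\|_{\rm TV}^2\le\frac{(2^s\alpha\theta^2)^t}{s(1-s)}.$$

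**Proof.** Let $\bar P_t=(P_t^++P_t^-)/2$, and write $dP_t^\pm=(1\pm m)\,d\bar P_t$. Flipping all letters shows that $m$ is symmetric under $\bar P_t$. Expectations below are under $\bar P_t$. Put
$$h_t=1-\int(dP_t^+)^s(dP_t^-)^{1-s}=\mathbb E\,\phi(m),$$
where, by symmetry,
$$\phi(m)=\tfrac12\big[(1+m)^s-(1-m)^s\big]\big[(1+m)^{1-s}-(1-m)^{1-s}\big].$$

Suppose two laws have Hellinger integral $1-h$. Then samples of $\mathrm{Poisson}(\alpha)$ size from them have Hellinger integral $e^{-\alpha h}\ge1-\alpha h$. Given $x$ and $y$, a child's observation has density $1+\theta(x+y)m$. Averaging over $y=\pm1$ gives
$$h_{t+1}\le\frac\alpha2\,\mathbb E\big[2-(1+2\theta m)^s-(1-2\theta m)^{1-s}\big]=\alpha\,\mathbb E\,\psi(2\theta m),\tag{5}$$
where
$$\psi(m)=\tfrac14\big[4-(1+m)^s-(1-m)^s-(1+m)^{1-s}-(1-m)^{1-s}\big].$$

In the diploid model, the children's observations are i.i.d. only after conditioning on the spouse's two letters. This conditioning changes the law of the children's partner letters, but not the likelihood ratio $m$. The bound is linear in the law of a child's observation, so averaging over the spouse gives (5) again.

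The binomial series shows that $\psi$ is a series in $m^2,m^4,\dots$ with nonnegative coefficients. Hence $\psi(2\theta m)\le4\theta^2\psi(m)$.

For $m\in[0,1]$ put
$$A_1=(1+m)^s-1,\quad A_2=1-(1-m)^s,\quad A_1'=(1+m)^{1-s}-1,\quad A_2'=1-(1-m)^{1-s}.$$
Then
$$\psi=\tfrac14(A_1A_1'+A_2A_2'),\qquad \phi=\tfrac12(A_1+A_2)(A_1'+A_2').$$
Concavity gives $(2^{1-s}-1)m\le A_1'\le A_2'\le m$. Therefore $A_2'\le2^{s-1}(A_1'+A_2')$, and so $\psi\le2^{s-2}\phi$.

We conclude that $h_{t+1}\le2^s\alpha\theta^2h_t$, with $h_0=1$. Finally, the mean value theorem gives $\phi(m)\ge s(1-s)m^2$, and the total variation distance equals $\mathbb E|m|$. ∎

### A.2 From Letters to Names

**Proof of Theorem 2.** Fix $s$ with $2^s\alpha\theta^2<1$. Let $z$ be an individual of generation $T-1$. Reveal the whole pedigree except $\mathrm{par}(z)$. Reveal also the genomes of everyone other than $z$ and its descendants, and the letters that they transmit. This information is independent of $\mathrm{par}(z)$.

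Take $a$ small. By the path count and exploration in the proof of Lemma 1, with probability $1-o(1)$ the ball of radius $2T+1$ around the couple of $z$ is a tree, and the descendants of $z$ can be coupled with a branching tree. On this event the spouses have disjoint ancestries, so their letters are independent and uniform.

Compare the data with *null data*, generated after setting all letters of $z$ to $+1$. Changing the at most two letters of $z$ one at a time, block by block, couples the two data sets except with probability
$$o(1)+4B\,\|P_{T-1}^+-P_{T-1}^-\|_{\rm TV}.$$
By Lemma 6 this is $o(1)$ if $\gamma$ is small. The null data and the revealed information are jointly independent of $\mathrm{par}(z)$. So any list of at most $\sqrt N$ couples, computed from the true data and the revealed information, contains $\mathrm{par}(z)$ with probability $o(1)$.

We now extract such lists from the output. Take a name of generation $T$ whose elements denote $v_1,\dots,v_k$. For each couple $v\in V_{T-1}$ that equals $v_1$ or is an ancestor of it, and each member $z$ of $v$, define *candidate siblings* of $z$ as follows.

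- If some $v_i$ neither equals $v$ nor descends from it, fix one. The candidates are the members of the couples in $V_{T-1}$ that equal $v_i$ or are ancestors of it.
- Otherwise, the only candidate is the spouse of $z$.

If the name denotes $u$, then some such $z$ and one of its candidates both have parent couple $u$. In the first case this is because $u$ is an ancestor of $v_i$. In the second it is because both parent couples of $v$ are common ancestors of $v_1,\dots,v_k$, and $u$ is unique.

Let $\Lambda_z$ be the set of all candidates of $z$. It does not contain $z$, and it depends only on the output and the pedigree below $T-1$. We have $\sum_z|\Lambda_z|\le2N4^T$. For small $a$, only $o(N)$ individuals therefore have $|\Lambda_z|>\sqrt N$. Each other $z$ satisfies $\mathrm{par}(z)\in\mathrm{par}(\Lambda_z)$ with probability $o(1)$. So $o(N)$ founder couples are denoted in expectation. The last claim follows from Lemma 1(v). ∎

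## B Proofs

**Proof of Lemma 1.** A path can be extended upwards along at most two edges, and downwards along at most $\alpha+1$ edges on average. Distinct edges are independent choices. So the expected number of paths of length $k$ from a given vertex is at most $(\alpha+3)^k$. Generations within $10R_t$ of $t$ have sizes $N_t^{1\pm O(c_0)}$. For small $c_0$, Markov's inequality gives (ii) with failure probability at most $N_t^{-1/4}$.

A ball violating (i) contains a theta graph, a dumbbell or a figure eight on $O(R_t)$ vertices. Each of these is a path with two extra edges. An extra edge between given vertices has probability at most $N_t^{-1+O(c_0)}$. So the expected number of such subgraphs is at most $N_t^{-1+O(c_0)}$, which gives (i).

Similarly, a vertex that is not regular starts a path of bounded length with one extra edge. The expected number of these vertices in $V_t$ is $O(1)$, which gives (iv). Part (iii) follows from the Chernoff bound.

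For (v), and for later use, we record a *local limit*. Fix $j$. Condition on the pedigree below $t$, and mark a subset of $V_t$ determined by it, of density $\rho'$. Explore the descendants of two given couples of $V_{t+j}$ down to generation $t$. The numbers of children are binomial with mean $\alpha+O(N_t^{-1/3})$, up to the effect of explored vertices. The children are uniformly chosen, and the explored set has bounded second moment.

Except with probability $O(N_t^{-1/3})$, the two explorations can thus be coupled with independent $\mathrm{Poisson}(\alpha)$ trees whose depth-$j$ vertices are marked independently with probability $\rho'$. Now apply Chebyshev's inequality to any property of the marked descendant graph. With probability $1-O(N_t^{-1/4})$, its frequency in $V_{t+j}$ is within $o(1)$ of its probability for the tree.

Take $j=1$, and mark the vertices that are extant or have extant descendants. For $0<\zeta'<\zeta$ we have $1-e^{-\alpha\zeta'}>\zeta'$. By induction, the marked density stays above $\zeta'$ in all generations. One more application gives (v). All the failure probabilities are summable over $t$. ∎

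**Proof of Lemma 2.** A graph with at most one cycle has at most two paths between any two vertices. A tree has at most one. Upward paths from different $d_i$ are disjoint below generation $t+j$, so they enter $u$ along different edges.

(a) Suppose that $d$ does not descend from $u$, but $g(d,d_i)\le j$ for all $i$. Walk from $d$ up to a common ancestor with $d_i$, down to $d_i$, and up to $u$. This walk meets $u$ only at its end. We obtain $k$ paths from $d$ to $u$ with different last edges, a contradiction. The converse is immediate. A second common ancestor would likewise be joined to $u$ by $k$ paths.

(b) If three of the $d_i$ have a common ancestor in $V_{t+j}$, then by (a) all of them descend from it. Otherwise, the six pairs among $d_1,\dots,d_4$ have six different common ancestors. Contracting the ancestors of each $d_i$ below generation $t+j$ then produces a subdivision of $K_4$, contradicting (i). ∎

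**Proof of Lemma 3.** Split an upward path to $w\in V_{t+h}$ before its last $k=\min(h,R_{t+h})$ steps. The initial segments have total weight at most $1$. By (i), each has at most two continuations to $w$, of weight at most $2^{-k}$. This gives the first bound in (2), and summing gives the second.

For $v\ne v'$, iterating (1) yields
$$\kappa(v,v')=\sum\theta^{2h}\kappa(w,w).$$
The sum is over pairs of upward paths from $v$ and $v'$ that first meet at their common endpoint $w$, at height $h$. Call a pair *near* if $h\le R_T$. Since $\kappa(w,w)\le1$, the other pairs contribute $o(1)$ by (2). By (i), there are at most two near pairs. It remains to prove that, for every couple $v$,
$$\sigma^2\le\kappa(v,v)\le\tfrac74\sigma^2+o(1).$$

Founders have $\kappa(v,v)=\sigma^2$. Otherwise let $w,w'$ be the parent couples of $v$. The covariance of the two members of $v$ is $C_v=4\theta^2\kappa(w,w')\ge0$; for founders put $C_v=0$. Then
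$$\kappa(v,v)=\tfrac12+\tfrac12C_v\ \ \text{(haploid)},\qquad \kappa(v,v)=\tfrac14+\tfrac12C_v+\tfrac{\theta^2}2(C_w+C_{w'})\ \ \text{(diploid)}.$$
This gives the lower bound.

Call $v$ *outbred* if its ancestors within $R_T$ generations form a tree. Then $C_v$, $C_w$ and $C_{w'}$ are $o(1)$ by (2), so $\kappa(v,v)=\sigma^2+o(1)$.

Now let $v$ be arbitrary. If $w=w'$, there is a cycle through $v$, so $w$ is outbred by (i). If $w\ne w'$, each near pair from $w,w'$ closes a cycle through $v$. There is then at most one such pair, and its endpoint is outbred. In both cases $C_v\le\sigma^2+o(1)$. Substituting in the two formulas gives the upper bound. ∎

**Proof of Lemma 4.** Ordered from the oldest generation to the youngest, the $\xi_v$ are bounded martingale differences. By Azuma's inequality, a form $f$ is subgaussian with variance proxy $O(|f|_T^2)$.

(a) The variable $Y=ff'-\mathbb E[ff']$ is therefore subexponential: $\mathbb Ee^{sY}\le e^{Cs^2}$ for $|s|\le s_0$. For unlinked blocks the Chernoff bound finishes the proof.

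For linked blocks we use a hypercontractive decoupling of the kind introduced in [GRS75]. Let $\varrho=1-2\chi\in(0,1)$. The vector $\omega_b$ of all binary choices at block $b$ is a Markov chain on a cube, whose transition operator is the noise operator $T_\varrho$. Bonami's inequality [Bon70] states that $\|T_\varrho F\|_q\le\|F\|_p$ when $1<p\le q$ and $\varrho^2\le(p-1)/(q-1)$.

Take $p=1+\varrho$, $q=1+1/\varrho$ and $m=(1+\varrho)/(1-\varrho)$, so that $1/p=1/m+1/q$. Hölder's inequality gives $\|F\cdot T_\varrho F'\|_p\le\|F\|_m\|F'\|_p$. By induction, $\mathbb E\prod_bF(\omega_b)\le\|F\|_m^B$ for $F\ge0$. The blocks are independent given all the $\omega_b$. Taking $F(\omega)=\mathbb E[e^{sY}\mid\omega]$ and using Jensen's inequality,
$$\mathbb E\exp\Big(s\sum_bY^b\Big)\le(\mathbb Ee^{msY})^{B/m}\le e^{Cms^2B}\qquad(|s|\le s_0/m).$$
The Chernoff bound applies again.

(b) By Jensen's inequality, it suffices to bound $\mathbb Ef^{2m}$ at one block. Azuma's inequality handles the first sum in $f$.

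The variables $(X_v)_{v\in V_t}$ are bounded, exchangeable and independent of the pedigree below $t$. Condition on their multiset of values, and reveal them in order of decreasing $|f(v)|$. The second sum has mean zero. The increment of its Doob martingale at $v$ is the product of two factors:

- $f(v)$ minus the average of the later coefficients;
- $X_v$ minus its conditional mean.

This is $O(|f(v)|)$, so Azuma's inequality applies to the second sum as well. ∎

**Proof of Lemma 5.** Let $\mathcal N_j$ be the generation sizes of a $\mathrm{Poisson}(\alpha)$ branching process. By the Kesten–Stigum theorem [KS66a], $\mathcal N_j/\alpha^j$ converges almost surely, and the limit is positive on survival. Since $\alpha_0<\alpha$, for large $L$,
$$\mathbb P[\mathrm{Bin}(\mathcal N_{L-1},\rho)\ge\alpha_0^L]\ge\zeta/2.$$

Suppose $|\mathcal A_t|\ge\rho N_t$, and mark $\mathcal A_t$. In the local limit, a couple of $V_{t+L}$ has, with probability at least $2\rho$, at least $r$ children with $\alpha_0^L$ or more marked descendants each. If it is also regular, it is an anchor. Lemma 1(iv) and induction give the first claim.

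If $b(s)=0$, every branching couple of $V_s$ is visible. Otherwise $j=s-b(s)\ge\ell$. A branching couple that is not visible then has a child with descendants in $V_{b(s)}$, none of which is an anchor. In the local limit this has probability at most
$$\alpha\,\mathbb E\big[(1-\rho)^{\mathcal N_{j-1}};\ \mathcal N_{j-1}>0\big].$$
This tends to $0$ as $j\to\infty$, because $\mathcal N_j$ either hits $0$ or diverges. Take $\ell$ so that it is below $\varepsilon/4$ for all $j\ge\ell$. ∎

**Proof of Proposition 1.** Consider families $f=(f_d)_{d\in V_t}$ of linear combinations of variables $X_v$ from generations at most $t$, with coefficients determined by the pedigree below $t$. Families on $\mathcal A_t$ are extended by zero. Let $F=(f_d(v))_{d,v\in V_t}$, and put
$$\Psi=\|F\|_{\rm F}^2,\qquad \Phi=\sum_d|f_d|_t^2-\Psi,\qquad \Delta=\sum_dF_{dd}^2,\qquad Q_t(f)=\Phi+3\Psi+\sqrt{N_t}\,\Delta.$$
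Note that $Q_t^{1/2}$ satisfies the triangle inequality. Call $f$ *balanced* if $\sum_df_d=0$ and $F$ has zero row sums. The column sums of $F$ then vanish too.

*Step 1: one generation.* Let $f$ be balanced, and condition on the pedigree below $t$. Let $A$ be the $V_t\times V_{t+1}$ adjacency matrix, and write $N'=N_{t+1}$. The family $f'=A^\top f$ is balanced, and by (1) its matrix is $F'=\theta A^\top FA$.

All entries of $\mathbb EA$ are equal, so by balance we may replace $A$ with $A-\mathbb EA$. The rows $a_d$ of this matrix are i.i.d. and centered. With $k\in\{1,2\}$ the number of upward edges per vertex, they satisfy
$$\mathbb E|a_d|^2\le2,\quad |a_d|^2\le4,\quad \|\mathbb E\,a_da_d^\top\|_{\rm F}^2\le\frac4{N'},\quad \mathbb E\,a_d(u)^2\le\frac k{N'},\quad \mathbb E\,a_d(u)^4\le\frac{2+o(1)}{N'}.$$
Independence gives $\mathbb E\Phi'\le2(\Phi+\Psi)$. Next write
$$F'/\theta=\sum_{d\ne v}F_{dv}\,a_da_v^\top+\sum_dF_{dd}\,a_da_d^\top.$$
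The two sums are orthogonal in expectation, entry by entry. In the square of the first, the pair $(d,v)$ contributes only when matched with $(d,v)$ or $(v,d)$. For the second, use $(\operatorname{tr}F)^2\le N_t\Delta$. Since $k^2N_t/N'\le2\alpha+o(1)$, we obtain
$$\mathbb E\Psi'\le\theta^2\Big[\Big(4+\frac4{N'}\Big)\Psi+\Big(16+\frac{4N_t}{N'}\Big)\Delta\Big],$$
$$\mathbb E\Delta'\le\theta^2\Big[\frac{8\Psi}{N'}+(2+2\alpha+o(1))\Delta\Big].$$
As $4\theta^2\le1$ and $N'\le(2/\alpha+o(1))N_t$, these bounds combine to
$$\mathbb E\,Q_{t+1}(f')\le(\Gamma+o(1))\,Q_t(f).\tag{6}$$

*Step 2: $L$ generations.* Let $\mathcal E_t$ be the event that Lemma 1(iii) and the bound $|\mathcal A_s|\ge\rho N_s$ hold in all relevant generations $s\le t$. It is determined by the pedigree below $t$. Let $f$ be balanced and supported on $\mathcal A_t$. On $\mathcal E_{t+L}$, we obtain $\mathcal Tf$ in four operations.

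First apply Step 1 $L$ times. This produces, at $u\in V_{t+L}$, the sum of the $f_d$ weighted by the number of paths from $d$ to $u$. By (6), $Q$ grows in expectation by a factor of at most $(\Gamma+o(1))^L$.

Second, remove the multiplicities. This involves only the set $\mathcal D$ of vertices $d\in V_t$ having two upward paths to one vertex of $V_{t+L}$. Each $d$ lies in $\mathcal D$ with probability $O(1/N_t)$, independently of the pedigree below $t$. On $\mathcal E_{t+L}$, all adjacency matrices involved have row and column sums at most $\log N_t$. The correction therefore has $Q_{t+L}$ at most
$$\sqrt{N_t}\,(\log N_t)^{O(L)}\sum_{d\in\mathcal D}|f_d|_t^2,$$
whose expectation is $o(1)Q_t(f)$.

Third, multiply the form at $u$ by $\theta^{-L}/|D(u)|\le(\theta\alpha_0)^{-L}$ if $u$ is an anchor, and by zero otherwise.

Fourth, center over the anchors. This does not increase $\Phi$ or $\Psi$, and it replaces $\Delta$ by at most $2\Delta+2\Psi/|\mathcal A_{t+L}|$. So $Q$ grows by a factor of at most $3$. The result is balanced.

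Put $q_t=Q_t/N_t$, and recall that $N_t/N_{t+L}\le2(\alpha/2+o(1))^L$. For $L$ large, the choice of $\lambda$ gives
$$\mathbb E\big[1_{\mathcal E_{t+L}}\,q_{t+L}(\mathcal Tf)\,\big|\,\text{pedigree below }t\big]\le12\Big(\frac{\alpha\Gamma}{2\theta^2\alpha_0^2}+o(1)\Big)^Lq_t(f)\le\lambda^Lq_t(f).\tag{7}$$

*Step 3: iteration.* The errors $E^{(t)}=S^{(t)}-\tilde X^{(t)}$ satisfy $E^{(0)}=0$ and
$$E^{(t+L)}=\mathcal TE^{(t)}+\tilde I,\qquad I=\mathcal MX^{(t)}-X^{(t+L)}.$$
All rows of the matrix of $I$ indexed by anchors have the same sum, so $\tilde I$ is balanced.

Each $|I_u|_{t+L}$ is bounded by a constant depending on $L$ and $\theta$. The diagonal coefficient $I_u(u)$ is the average number of paths from $D(u)$ to $u$, minus one. It vanishes unless $D(u)$ meets $\mathcal D$, which happens for $O(1)$ couples $u$ in expectation. Hence $\mathbb E[1_{\mathcal E_{t+L}}q_{t+L}(\tilde I)]=O(1)$.

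By (7) and the triangle inequality, $\mathbb E[1_{\mathcal E_t}q_t(E^{(t)})]=O(1)$ uniformly in $t$. Now $Z=\mathcal T^{J/L}E^{(t-J)}$. If $J=t$, then $Z=0$. Otherwise (7) gives
$$\mathbb E[1_{\mathcal E_t}q_t(Z)]=O(\lambda^J)=O(N_t^{-4\eta}).$$
By Markov's inequality, the probability that $\mathcal E_t$ holds and more than $N_t^{1-2\eta}$ anchors of $\mathcal A_t$ are heavy is $O(N_t^{-\eta})$.

*Step 4: witnesses.* Heaviness is determined by the pedigree below $t$. Witnesses are joined to their anchor by edge-disjoint paths. Suppose at most $N_t^{1-2\eta}$ anchors are heavy. The expected number of couples in $V_{t+L}$ joined by edge-disjoint upward paths to $r_0$ of them is at most
$$N_{t+L}\big(N_t^{1-2\eta}\,2^L/N_{t+L}\big)^{r_0}=O(1/N_t).$$
Summing over $t$, and using Lemmas 1 and 5 for the events $\mathcal E_t$, proves the proposition. ∎

**Proof of Proposition 2.** Assume the conclusions of Lemmas 1 and 5 and of Proposition 1. For pairs in $V_0$, use Lemma 4(a), Lemma 3 and a union bound. Now consider witnesses in generation $t$. Write $R=R_t$ and $t'=\min(t+R,T+1)$. Let $Y_d$ be the part of $U_d$ involving innovations of generations below $t'$. Then
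$$S_d=Y_d+(\tilde U_d-Y_d)+Z_d.$$

*Step 1: the last two terms are small.* We have $U_d=\theta^{-J}\sum_ew_d(e)X_e$, where $w_d$ is a probability vector on the descendants of $d$ in $\mathcal A_{t-J}$. Let $\bar Y$ and $\bar U$ be the means over $\mathcal A_t$. Then
$$\tilde U_d-Y_d=-\bar Y+\sum_{v\in V_{t'}}\big(U_d(v)-\bar U(v)\big)X_v,$$
and the coefficients of the last sum add up to zero.

For small $c_0$ we have $R_{t+R}\ge R/2$. By (2), the squares of these coefficients therefore sum to at most $8\theta^{-2J}2^{-R/2}$.

Next, $|Y_d|_T^2\le5\theta^{-2J}$, and $Y_d,Y_{d'}$ have disjoint supports unless $d,d'$ are within distance $10R$. By Lemma 1(ii),
$$|\bar Y|_T^2\le5\theta^{-2J}N_t^{3/2}/(\rho N_t)^2.$$
Since $\theta^{-2J}\le N_t^{c_0/8}$, it follows that $|\tilde U_d-Y_d|_{t'}^2\le N_t^{-\eta}$.

Apply Lemma 4(b) to $\tilde U_d-Y_d$ at level $t'$, and to $Z_d$ at level $t$, with $m>4/\eta$. In each case, the bound $N_t^{-\eta}$ on the squared norm is an event determined by the pedigree below that level. Markov's inequality and a union bound show that, with high probability,
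$$\langle S_d-Y_d,S_d-Y_d\rangle_B=o(1)\tag{8}$$
simultaneously for all anchors $d$ that are not heavy.

*Step 2: most branches are free.* Fix distinct $u,u'\in\mathcal A_{t+L}$. Take their descendants in $V_{t-J}$, together with all ancestors of these descendants in generations below $t'$. Let $\mathcal H$ be the induced subgraph. Each component of $\mathcal H$ lies within distance $3(L+2J+R)\le10R_{t+L}$ of $u$ or of $u'$, so it has at most one cycle.

Call an edge going down from $u$ *free* if it is a bridge of $\mathcal H$ whose lower side is a tree not containing $u'$. Define free edges at $u'$ symmetrically. At most three edges at each of $u,u'$ are not free: two on account of the cycle, and one leading to the other anchor.

Different witnesses lie below different edges. Call $i$ *good* if $d_i$ and $d_i'$ lie below free edges and neither is heavy. At most $6+2(r_0-1)<r/2$ indices are not good.

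*Step 3: a good index gives the right answer.* Let $d=d_i$ and $d'=d_i'$ with $i$ good. Let $\mathcal B$ and $\mathcal B'$ be the trees below their free edges. These are disjoint, since neither contains $u$ or $u'$.

An upward path can leave $\mathcal B$ only through $u$, and cannot enter $\mathcal B$ from outside. Hence, below generation $t'$:

- $Y_d(v)=\theta^Lp(u,v)$ for $v\notin\mathcal B$, and likewise for $d'$;
- $p(u,v)=p(u',v)=0$ for $v\in\mathcal B\cup\mathcal B'$.

It follows that $Y_d(v)Y_{d'}(v)=\theta^{2L}p(u,v)p(u',v)$ for all such $v$. The innovations are uncorrelated, with variance at most $1$. By (2),
$$\theta^{-2L}\,\mathbb E[Y_dY_{d'}\mid\text{pedigree}]=\kappa(u,u')+o(1).\tag{9}$$

It remains to bound $|Y_d|_T$. Draw $e,e'$ independently from $w_d$, each by repeatedly choosing a uniform element of $D(\cdot)$. Let $h$ be the height at which their paths to $d$ merge. Since $\mathcal B$ is a tree, Lemma 3 gives $\sum_vp(e,v)p(e',v)\le5\theta^{2h}$, the sum being over generations below $t'$.

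The two sequences of choices agree for their first $k$ steps with probability at least $0$ and at most $\alpha_0^{-kL}$. If they agree for exactly $k$ steps, then $J-h\le(k+1)L$. Therefore
$$|Y_d|_T^2\le5\sum_{k\ge0}\theta^{-2(k+1)L}\alpha_0^{-kL}=C_0^2<\infty,$$
because $\theta^2\alpha_0>1$. This is the Kesten–Stigum variance bound for linear estimators [MP03].

Given the pedigree, apply Lemma 4(a) with $\delta'=\theta^{2L}\delta/2$ to all pairs of forms $Y_d$ of norm at most $C_0$, including equal pairs. There are $O(n^2)$ pairs, so for $C$ large all the estimates hold with high probability. Combining them with (8), (9) and the Cauchy–Schwarz inequality,
$$\big|\theta^{-2L}\langle S_d,S_{d'}\rangle_B-\kappa(u,u')\big|\le\delta/2+o(1).$$
More than half of the indices are good, so the median (4) has error at most $\delta$. ∎

**Proof of Theorem 1.** Assume the conclusions of Lemmas 1 and 5 and of Proposition 2. These concern the true anchors, which are defined without reference to the algorithm.

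Suppose the algorithm has found the true anchors and sets $D(\cdot)$ up to generation $t$. By Proposition 2 and (3), Step 1 determines correctly whether $g\le j$ for each $j\le H$. By Lemma 2, Step 2 returns exactly the sets $D(u)$ for $u\in\mathcal A_{t+L}$, and each of them denotes its anchor. By induction, the whole scaffold is correct.

Consider Step 4 in generation $s$. Suppose a pair $d_1,d_2$ has a regular common ancestor $u\in V_s$. By Lemma 2(a), the resulting name is the set of descendants of $u$ in $\mathcal A_{b(s)}$, and it denotes $u$. Every regular visible couple arises in this way.

Delete all other names. By Lemma 1(iii) and (iv), there are at most $N_s^{1/2}(\log N_s)^{O(1)}$ of them. The remaining names denote distinct couples. By Lemma 5 and Lemma 1(iv), they miss at most $\varepsilon N_s$ branching couples.

Finally, let remaining names $P$ and $P'$ denote $v\in V_{s-1}$ and $u\in V_s$. The set $P''$ consists of descendants of $u$, and contains two that lie below different children of $u$. By Lemma 2(a), Step 5 draws an arc exactly when all elements of $P$ descend from $u$. For $s=1$ this is the parent–child relation.

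For $s>1$, the condition certainly holds if $u$ is a parent of $v$. Suppose it holds and $u$ is not a parent of $v$. Take two elements of $P$ below different children of $v$. Walking from $u$ down to each of them and up to $v$ gives two paths from $u$ to $v$ with different last edges. This contradicts the regularity of $v$. So the arcs are correct.

The constants $r$ and $H$ are fixed and $T=O(\log n)$, so the algorithm runs in polynomial time. It reads the data only through $\widehat K$. ∎
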